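\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\GG}{\mathbb G}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title[H\"older stability at analytic conductivities]{H\"older stability at analytic conductivities for the inverse fractional conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

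\begin{abstract}
The inverse fractional conductivity problem is logarithmically stable, and it is exponentially unstable on classes of finite smoothness. We prove that its modulus of stability is nevertheless governed by the more regular of the two conductivities. In particular, if one conductivity is real analytic and the other is merely H\"older continuous, then the stability is of H\"older type. The estimate holds on Lipschitz domains, needs no regularity in the exterior, and has a local version for partial data. It is valid for all $0<s<\min(1,n/2)$ except $(n,s)=(3,1/2)$. In this exceptional case we show that H\"older stability fails even at the constant conductivity.
\end{abstract}

\maketitle

\section{Introduction}

How accurately a coefficient can be recovered from noisy data depends on what is known about it beforehand. In the Calder\'on problem, Sobolev bounds on both conductivities give a logarithmic modulus of continuity \cite{Ale}, and the logarithm cannot be avoided \cite{Man}. Better moduli are usually obtained by confining both coefficients, or their difference, to a very small class; see for instance \cite{AV,RSi,LTS}. We show that for the fractional conductivity equation it is enough to restrict one of the two.

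Throughout, $0<s<\min(1,n/2)$, the set $\Omega\subset\R^n$ is nonempty, bounded and open, and $\Omega_e=\R^n\setminus\overline\Omega$. A \emph{conductivity} is a measurable function on $\R^n$ with $\gamma_0\le\gamma\le\gamma_0^{-1}$, where $0<\gamma_0<1$ is fixed. We write $a=\gamma^{1/2}$ and denote by $K(x)=C_{n,s}|x|^{-n-2s}$ the kernel of $(-\Delta)^s$. Let
\[
B_\gamma(u,v)=\frac12\iint a(x)a(y)K(x-y)(u(x)-u(y))(v(x)-v(y))\,dxdy .
\]
For $f\in H^s(\R^n)$ there is a unique $u_f\in f+\widetilde H^s(\Omega)$ with $B_\gamma(u_f,\cdot)=0$ on $\widetilde H^s(\Omega)$. The exterior Dirichlet-to-Neumann (DN) map is given by $\vev{\Lambda_\gamma f,g}=B_\gamma(u_f,g)$. Full data, and partial data on a ball $W\subset\Omega_e$, are measured by
\begin{align*}
\|\Lambda\|_*&=\sup\{|\vev{\Lambda f,g}|:\ \|f\|_{H^s(\R^n)}=\|g\|_{H^s(\R^n)}=1\},\\
\|\Lambda\|_W&=\sup\{|\vev{\Lambda f,g}|:\ f,g\in C_c^\infty(W),\ \|f\|_{\dot H^s}=\|g\|_{\dot H^s}=1\}.
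\end{align*}
Our starting point is the following theorem.

\begin{theorem}[Covi, Railo, Tyni and Zimmermann \cite{CRTZ}]\label{thm:old}
Let $\Omega$ be smooth and $m_i=\gamma_i^{1/2}-1$. Assume a priori bounds for $m_i$ in $H^{4s+\delta,\frac n{2s}}(\R^n)$, where $\delta>0$, and for $(-\Delta)^sm_i$ in $L^1(\Omega_e)$. Assume also that $m_1-m_2\in H^s(\R^n)$. If $\eps=\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_*$ is small, then for some $C,\sigma>0$
\[
\|\gamma_1^{1/2}-\gamma_2^{1/2}\|_{L^q(\Omega)}\le C|\log\eps|^{-\sigma},\qquad 1\le q\le \tfrac{2n}{n-2s}.
\]
\end{theorem}

Its proof is a reduction to the estimate of R\"uland and Salo \cite{RS20} for the fractional Schr\"odinger equation. The other results closest to ours are these.
\begin{itemize}
\item \emph{Uniqueness.} Global uniqueness from partial data is due to Covi, Railo and Zimmermann \cite{CRZ}. Uhlmann and Zimmermann \cite{UZ} extended it to measurable conductivities.
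\item \emph{Partial data stability.} Covi, Kujanp\"a\"a and Railo \cite{CKR} treat smooth domains and $m_i\in H^{2s+\delta,n/s}(\R^n)$. Their modulus is logarithmic if $\gamma_1=\gamma_2$ in $\Omega_e$. It is of log-log type if $\gamma_1-\gamma_2$ has compact support away from the measurement set.
\item \emph{Instability.} Exponential instability is proved in \cite{CRTZ} for conductivities and in \cite{RS18,BCR} for potentials. These counting arguments produce pairs of coefficients in which neither member is prescribed.
\end{itemize}

\subsection{Main results}

The first theorem replaces the logarithm in Theorem~\ref{thm:old} by a polynomial approximation error of $\gamma_2$ alone.

\begin{theorem}\label{thm:main}
Let $(n,s)\ne(3,1/2)$, let $\Omega$ be a bounded Lipschitz domain and let $0<\alpha\le1$. Suppose that the conductivities $\gamma_1,\gamma_2$ satisfy
\[
\|\gamma_i\|_{C^{0,\alpha}(\Omega)}\le M,\qquad \|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_*\le\eps,\qquad 0<\eps<1 .
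\]
There are $C,c,\theta>0$, depending only on $n,s,\gamma_0,\alpha,M,\Omega$, with the following properties.
\begin{enumerate}[(a)]
\item With the infimum taken over polynomials $p$,
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\R^n)}\le C\Big(\eps+\inf_{\deg p\le c|\log\eps|}\|\gamma_2^{1/2}-p\|_{L^\infty(\Omega)}\Big)^\theta .
\]
\item If $|\partial^\beta\gamma_2(x)|\le\beta!\,(M/\operatorname{dist}(x,\partial\Omega))^{|\beta|}$ for all $x\in\Omega$ and $\beta\neq0$, then
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\R^n)}\le C\eps^\theta .
\]
\end{enumerate}
\end{theorem}

Part (b) applies to every $\gamma_2$ that is real analytic up to the boundary of $\Omega$. No analyticity is required of $\gamma_1$ or of $\gamma_1-\gamma_2$. We deduce the theorem from a local estimate for partial data, in which the domain is arbitrary and the conductivities may be discontinuous.

\begin{theorem}\label{thm:local}
Let $(n,s)\ne(3,1/2)$. There is $\delta_0=\delta_0(n,s,\gamma_0)>0$ such that the following holds. Let $B_7\subset\Omega$, and let $W\subset\Omega_e\cap B_R$ be a ball of radius $1/R$. Suppose that each of $\gamma_1,\gamma_2$ has essential oscillation at most $\delta_0$ on $B_7$, and that $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_W\le\eps$ with $0<\eps<1$. Then
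\begin{equation}\label{eq:local}
\|\gamma_1^{1/2}-\gamma_2^{1/2}\|_{H^{s-1}(B_1)}\le C\eps^\theta+C\inf_{\deg p\le c|\log\eps|}\|\gamma_2^{1/2}-p\|_{H^{s-1}(B_7)},
\end{equation}
where $C,c,\theta>0$ depend only on $n,s,\gamma_0,R$.
\end{theorem}

The restriction on $(n,s)$ is necessary.

\begin{theorem}\label{thm:exc}
Let $n=3$ and $s=1/2$. For every $\Omega$ there are conductivities $\gamma_j\not\equiv1$ such that $\gamma_j-1\to0$ in $C_c^\infty(\Omega)$ and
\[
\|\Lambda_{\gamma_j}-\Lambda_1\|_*\le\|\gamma_j-1\|_{L^1(\Omega)}^{\,j},\qquad j=1,2,\dots
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The hypotheses of Theorem~\ref{thm:old} imply a H\"older bound. By Jackson's theorem, Theorem~\ref{thm:main}(a) therefore contains Theorem~\ref{thm:old}, with a stronger norm and with no regularity in $\Omega_e$. For $(n,s)=(3,1/2)$ see Remark~\ref{rem:log}.
\item The right side of \eqref{eq:local} is $O(|\log\eps|^{-(m+1-s)})$ if $\gamma_2^{1/2}\in H^m(B_7)$. It is $O(\exp(-c|\log\eps|^{1/\sigma}))$ if $\gamma_2$ is Gevrey of order $\sigma$ near $\overline B_7$. No smoothness of $\gamma_1$ is needed for these rates. Proposition~\ref{prop:rot} shows that, for $n\ge2$, the last term in \eqref{eq:local} is attained up to a constant.
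\item We do not determine the best $\theta$. We also do not know whether the oscillation bound on $\gamma_1$ in Theorem~\ref{thm:local} can be dropped. For continuous conductivities it holds on all sufficiently small balls.
\end{enumerate}
\end{remark}

The proof has two parts. First, data of accuracy $e^{-C_0N}$ determine the frequencies up to $N$ of $a$, and of a Green form, with accuracy $e^{-cN}$. This part quantifies the uniqueness argument of \cite{UZ} by means of a moment problem, a device used for nonlocal operators in \cite{GFR}. Second, these low frequency data determine the \emph{size} of the high frequencies of $a$. The mechanism is the quadratic term of Tartar's small amplitude homogenization \cite{Tar}. Here that term turns out to be a definite quantity multiplied by $n-2-2s$.

\subsection{Organization of the article}
Section~\ref{sec:pre} fixes notation and lifts the equation to a half space. Section~\ref{sec:low} treats the low frequencies. Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~\ref{sec:stab}, and the instability results in Section~\ref{sec:inst}. Three auxiliary lemmas are proved in Appendix~\ref{sec:app}.

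\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}
We write $B_r=B_r(0)$, $\vev x=(1+|x|^2)^{1/2}$ and $\hat u(\xi)=\int ue^{-ix\cdot\xi}dx$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. The space $H^m(U)$ consists of restrictions and carries the quotient norm. The space $\widetilde H^s(U)$ is the closure of $C_c^\infty(U)$ in $H^s(\R^n)$, and $\|u\|_{\dot H^s}=\|(-\Delta)^{s/2}u\|_{L^2}$.

We need two classical facts about polynomials. In degree at most $L$, the sum of the moduli of the coefficients and the $L^\infty$, $L^2$ and $H^{s-1}$ norms on a fixed ball are equivalent, with constants $C^{L+1}$. Next, if $H$ is a homogeneous harmonic polynomial of degree $l$, then Hobson's formula gives
\begin{equation}\label{eq:hobson}
H(\partial)|x|^{-2\nu}=(-2)^l(\nu)_lH(x)|x|^{-2\nu-2l},\qquad (\nu)_l=\nu(\nu+1)\cdots(\nu+l-1).
\end{equation}

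\subsection{The Green form}
Given $F$, let $w_F\in\widetilde H^s(\Omega)$ solve $B_\gamma(w_F,\phi)=\int aF\phi\,dx$ for all $\phi\in\widetilde H^s(\Omega)$. Define the bilinear form
\[
\cG_a(F,F')=\int_\Omega aF'w_F\,dx .
\]
By the Sobolev inequality, $\cG_a$ is bounded on $L^{2n/(n+2s)}(\Omega)$ and is Lipschitz in $a\in L^\infty$, uniformly in $\Omega$. If $u^i_f$ denotes the solution for $\gamma_i$, then
\begin{equation}\label{eq:aless}
\vev{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f,g}=(B_{\gamma_1}-B_{\gamma_2})(u_f^1,u_g^2).
\end{equation}
Hence $\Lambda_\gamma$ is also Lipschitz in $a\in L^\infty$, in both norms. For $\|\cdot\|_W$ the constant does not depend on $\Omega$.

\subsection{Extension to the half space}
We recall standard facts about the Caffarelli--Silvestre extension \cite{CS}. On $\R^{n+1}_+=\{(x,t):t>0\}$ let
\[
d\mu=c_st^{1-2s}dxdt,\qquad \cL=\Delta_x+\partial_t^2+\tfrac{1-2s}{t}\partial_t ,
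\]
and let $\|\cdot\|$, without a subscript, be the norm of $L^2(\mu)$. The extension of $v$ is $\tilde v(\cdot,t)=P_t*v$, where $P_t(x)=ct^{2s}(|x|^2+t^2)^{-n/2-s}$ has integral one. It solves $\cL\tilde v=0$. The constant $c_s$ is chosen so that $-c_st^{1-2s}\partial_t\tilde v\to(-\Delta)^sv$ as $t\to0$ for $v\in C_b^\infty$. We have $|\nabla P_t|\le CP_t/t$, where $\nabla=\nabla_{x,t}$.

Moreover $\hat P_t(\xi)=\vartheta(t|\xi|)$, where $0<\vartheta\le1$ decays exponentially and solves $\vartheta''+\frac{1-2s}t\vartheta'=\vartheta$. Thus, for some $c_*>0$,
\begin{equation}\label{eq:L2}
\|\tilde v\|^2=c_*\int|\xi|^{2s-2}|\hat v|^2d\xi .
\end{equation}

Let $\cH$ be the completion of $C_c^\infty(\overline{\R^{n+1}_+})$ under $\|\nabla\cdot\|$, and let $\cH_0$ be the closure of $C_c^\infty(\R^{n+1}_+)$. The space $\cH_0$ consists of the functions with $\nabla\Phi,\Phi/t\in L^2(\mu)$, and Hardy's inequality $\|\Phi/t\|\le C\|\nabla\Phi\|$ holds on it. Each $\Phi\in\cH$ has a trace $\phi\in\dot H^s$, and
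\begin{equation}\label{eq:split}
\Phi=\tilde\phi+\Phi_0,\qquad\Phi_0\in\cH_0,\qquad\|\nabla\Phi\|^2=\|\phi\|_{\dot H^s}^2+\|\nabla\Phi_0\|^2 .
\end{equation}
For $u\in H^1(\R^n)$ we shall use that
\begin{equation}\label{eq:rho}
\varrho_u(x,t):=\int P_t(x-y)|u(y)-u(x)|\,dy\quad\text{satisfies}\quad\|\varrho_u/t\|<\infty .
\end{equation}
Indeed, Minkowski's inequality gives $\|\varrho_u(\cdot,t)\|_{L^2}\le C\min(1,t^\sigma)$ whenever $s<\sigma<\min(1,2s)$.

Let $\cH_\Omega$ be the set of $\Phi\in\cH$ with trace in $\widetilde H^s(\Omega)$. For an antilinear functional $\ell$ put
\[
[\ell]_a=\sup\{|\ell(\Phi)|:\ \Phi\in\cH_\Omega,\ \|\tilde a\nabla\Phi\|\le1\}.
\]
For $F$ supported in $\{t\le1\}$ with $\vev x^{n+2}F$ bounded, put
\[
\GG_a(F)=\Big[\Phi\mapsto\int\tilde aF\bar\Phi\,d\mu\Big]_a^2,\qquad F^\flat=c_s\int_0^1P_t*F(\cdot,t)\,t^{1-2s}dt .
\]
By \eqref{eq:split} and the inequalities of Hardy and Sobolev, $\GG_a^{1/2}$ is a seminorm bounded by $C\sup\vev x^{n+2}|F|$. The next lemma is a half space form of the Liouville transformation.

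\begin{lemma}\label{lem:ext}
The difference $\GG_a(F)-\cG_a(F^\flat,\overline{F^\flat})$ does not depend on $a$.
\end{lemma}

For a vector field $X\in L^2(\mu)$, let $\Psi_X\in\cH$ be the solution of
\[
\int\nabla\Psi_X\cdot\nabla\bar\Phi\,d\mu=\int X\cdot\nabla\bar\Phi\,d\mu\qquad\text{for all }\Phi\in\cH .
\]
We identify $\tau\in\R^n$ with $(\tau,0)\in\R^{n+1}$.

\begin{lemma}\label{lem:proj}
If $v\in L^2(\R^n)$ has spectrum in $\{|\xi|\ge1\}$ and $X=\tau\tilde v$, then
\[
\|\nabla\Psi_X\|^2=\frac{1+s}2\,c_*\int(\tau\cdot\xi)^2|\xi|^{2s-4}|\hat v|^2d\xi .
\]
\end{lemma}

\section{Recovery of the low frequencies}\label{sec:low}

Let $W=B_{1/R}(x_0)\subset\Omega_e\cap B_R$ and fix $c_1>0$. Constants in this section depend only on $n,s,\gamma_0,R,c_1$. For $N\ge1$ we call $f$ \emph{$N$-admissible} if its spectrum lies in $\{|\xi|\le5N\}$ and
\[
|f|\le1,\qquad |f(y)|\le e^{-c_1N}|y|^{-n-2}\quad\text{for }|y|\ge6 .
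\]
For a polynomial $p$ we set
\[
F_p(y)=|y-x_0|^{-n-2s}\,p\Big(\frac{y-x_0}{|y-x_0|^2}\Big).
\]

\begin{lemma}\label{lem:approx}
Let $f$ be $N$-admissible and $0<t\le1$. There is a polynomial $p$ of degree at most $CN$, with $|p|\le C$ on $B_R$, such that
\[
|P_t*f(y)-F_p(y)|\le Ce^{-cN}|y-x_0|^{-n-2s}\qquad\text{for }y\notin W .
\]
\end{lemma}

\begin{proposition}\label{prop:low}
There is $C_0$ with the following property. Suppose that $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_W\le e^{-C_0N}$. Let $F=P_t*f$ and $F'=P_{t'}*f'$, where $f,f'$ are $N$-admissible and $0<t,t'\le1$. Then
\[
\Big|\int(a_1-a_2)F\,dx\Big|+|(\cG_{a_1}-\cG_{a_2})(F,F')|\le Ce^{-cN}.
\]
\end{proposition}

\begin{proof}
Put $\eps=e^{-C_0N}$, which we may assume to be small.

\emph{Step 1: exterior determination.} If $g\in C_c^\infty(W)$ and $\phi\in\widetilde H^s(\Omega)$, then $B_\gamma(g,\phi)=-\int a\phi\,K*(ag)\,dx$. Hence, for $g,g'\in C_c^\infty(W)$,
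\begin{equation}\label{eq:DN}
\vev{\Lambda_\gamma g,g'}=B_\gamma(g,g')-\cG_a\big(K*(ag),K*(ag')\big).
\end{equation}
As in \cite{UZ}, let $x\in W$ be a Lebesgue point of $a$. Take a real $g\in C_c^\infty(B_1)$ with $\|g\|_{\dot H^s}=1$, and put $g_r=r^{s-n/2}g((\cdot-x)/r)$. As $r\to0$, the functions $a(x+r\,\cdot)$ converge to $a(x)$ boundedly and locally in measure, so $B_\gamma(g_r,g_r)\to\gamma(x)$. The last term of \eqref{eq:DN} tends to zero because $\|g_r\|_{L^1}\to0$. Therefore
\begin{equation}\label{eq:exterior}
\|\gamma_1-\gamma_2\|_{L^\infty(W)}\le\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_W .
\end{equation}
Replacing $a_1$ by $a_2$ on $W$ changes all quantities in the statement by $O(\eps)$. We may thus assume that $a_1=a_2=a$ on $W$, and that the DN maps differ by at most $C\eps$.

\emph{Step 2: two small analytic functions.} Write $K_x=K(x-\cdot)$ and define
\[
d(x)=\int(a_1-a_2)K_x\,dy,\qquad D(x,x')=(\cG_{a_1}-\cG_{a_2})(K_x,K_{x'}).
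\]
These functions are holomorphic and bounded in fixed complex neighborhoods of $x_0$ and $(x_0,x_0)$. By \eqref{eq:DN},
\[
\vev{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})g,g'}=\int d(x)(agg')(x)\,dx-\iint D(x,x')(ag)(x)(ag')(x')\,dxdx' .
\]
Let $r=\eps^{1/(n+3)}$, and let $x,x'$ be real and close to $x_0$. Choose nonnegative bumps $g,g'$ of radius $r$ with disjoint supports, centered within $3r$ of $x,x'$, and with $\int ag=\int ag'=1$. This gives
\[
|D(x,x')|\le Cr+C\eps r^{-n-2s}\le Cr .
\]
Next choose $g=g'$ centered at $x$ with $\int ag^2=1$. This gives $|d(x)|\le Cr$. We apply the two constants theorem in one variable at a time. It shows that $|d|,|D|\le C\eps^{\sigma}$ on smaller fixed complex polydiscs, for some $\sigma>0$.

\emph{Step 3: moments.} Let $\nu=n/2+s$ and $p=|z|^{2j}H(z)$, with $H$ harmonic and homogeneous of degree $l$. We have $\Delta^j|x|^{-2\nu}=4^j(\nu)_j(1+s)_j|x|^{-2\nu-2j}$. Together with \eqref{eq:hobson} this gives
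\[
p(\partial_x)K_x\big|_{x=x_0}=C_{n,s}\,2^{2j+l}(\nu)_{j+l}(1+s)_j\,F_p .
\]
Here $(\nu)_{j+l}(1+s)_j\ge4^{-2j-l}(2j+l)!$. Every homogeneous polynomial is an $L^2(B_1)$-orthogonal sum of polynomials of this form. Consequently, for an arbitrary $p$ of degree at most $L$,
\[
F_p=\sum_{|\beta|\le L}\frac{c_\beta}{\beta!}\,\partial_x^\beta K_x\big|_{x=x_0},\qquad\sum|c_\beta|\le C^{L+1}\sup_{B_R}|p| .
\]
Let $p,p'$ be the polynomials that Lemma~\ref{lem:approx} assigns to $F,F'$. Step 2 and Cauchy's estimates bound $\int(a_1-a_2)F_p$ and $(\cG_{a_1}-\cG_{a_2})(F_p,F_{p'})$ by $e^{CN}\eps^\sigma$. This is at most $e^{-N}$ if $C_0$ is large. Replacing $F_p,F_{p'}$ by $F,F'$ costs $Ce^{-cN}$.
\end{proof}

\section{Stability estimates}\label{sec:stab}

Let $\Omega,W,R$ be as in Theorem~\ref{thm:local}. Let $\kappa>0$ be small, let $N$ be large depending on $\kappa$, and set
\[
\lambda=\kappa N,\qquad k=\lfloor\kappa^2N\rfloor .
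\]
Until $\kappa$ is fixed, the constants $C$ and $O(\cdot)$ depend only on $n,s,\gamma_0$. The symbol $\nn$ stands for any quantity bounded in modulus by $C'e^{-c'N}$, where $C',c'>0$ may also depend on $\kappa$ and $R$. Taking square roots and multiplying by powers of $N$ preserve this class. We use Proposition~\ref{prop:low} with $c_1=\kappa^2/2$.

\subsection{Band-limited weights}
Fix an even function $\chi$ with compact spectrum such that
\[
0<\chi\le\chi(0)=1,\qquad|\nabla\chi|+|\nabla^2\chi|\le C\chi,\qquad\chi(x)\le(e\vev x)^{-1}\ \text{ for }|x|\ge1 .
\]
To construct it, convolve $\vev x^{-n-1}$ with a nonzero, nonnegative Schwartz function whose Fourier transform is nonnegative and compactly supported. The result is positive definite and comparable to $\vev x^{-n-1}$. It remains to normalize and dilate it.

Fix also a real even $\rho$ with $\hat\rho\in C_c^\infty(B_3)$ and $\hat\rho=1$ on $B_2$. Define
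\[
\psi=\frac{\mathbf 1_{B_2}*\chi^k}{\int\chi^k\,dx},\qquad\Pi(x)=N^n\rho(Nx)\chi^k(x).
\]
Then $0<\psi\le1$, and $|\nabla^j\psi|\le Ck^j\psi$ and $\|\nabla^j\Pi\|_{L^1}\le CN^j$ for $j\le2$. Since $\int\chi^k\ge ck^{-n/2}$, we have $\psi=1+\nn$ on $B_1$. For $0\le L\le k-n-2$,
\begin{equation}\label{eq:tails}
\begin{aligned}
\chi^k(x)&\le C^{L+1}\vev x^{-L-n-2}\big(\mathbf 1_{B_1}(x)+e^{-k}\big),\\
\psi(x)&\le C^{L+1}k^{n/2}\vev x^{-L-n-2}\big(\mathbf 1_{B_3}(x)+e^{-k}\big).
\end{aligned}
\end{equation}
The spectrum of $\chi^k$ lies in $\{|\xi|\le Ck\}$. So, for small $\kappa$, we have $\hat\Pi=1$ on $\{|\xi|\le3N/2\}$ and $\hat\Pi=0$ on $\{|\xi|\ge4N\}$. For the same reason the functions
\[
u_\tau=\psi e^{i\tau\cdot x},\qquad|\tau|\le\lambda,
\]
have spectrum in $\{|\xi|\le N/2\}$.

\begin{lemma}\label{lem:weight}
Let $f\in L^\infty(\R^n)$ have spectrum in $\{|\xi|\ge3N/2\}$. Then $\|\psi\tilde f\|$ is finite and comparable to $\|\psi f\|_{H^{s-1}(\R^n)}$. Moreover,
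\[
\|\widetilde{u_\tau f}-u_\tau\tilde f\|+\|\mathbf 1_{\{t>1/\lambda\}}\psi\tilde f\|\le C\kappa\|\psi\tilde f\| .
\]
\end{lemma}

\begin{proof}
For each $j$ we can write $f=\Delta^jf_j$ with $f_j$ bounded. So $\|\tilde f(\cdot,t)\|_{L^\infty}$ decays faster than any power of $t$, and $\|(1+t)\psi\tilde f\|<\infty$. The function
\[
Z=\widetilde{u_\tau f}-u_\tau\tilde f=\int P_t(x-y)f(y)(u_\tau(y)-u_\tau(x))\,dy
\]
satisfies $|Z|/t+|\nabla Z|\le C\|f\|_{L^\infty}\varrho_{u_\tau}/t+|\tilde f\nabla u_\tau|$. Hence $Z\in\cH_0$ by \eqref{eq:rho}. Its spectrum lies in $\{|\xi|\ge N\}$, so $\|Z\|\le N^{-1}\|\nabla Z\|$. Testing
\[
\cL Z=-2\Div_x(\tilde f\nabla u_\tau)+\tilde f\Delta u_\tau
\]
with $\bar Z$ gives $\|\nabla Z\|^2\le C\|\psi\tilde f\|(\lambda\|\nabla Z\|+\lambda^2\|Z\|)$. It follows that $\|Z\|\le C\kappa\|\psi\tilde f\|$.

For $\tau=0$, this and \eqref{eq:L2} give the comparability. Finally, $t|\xi|\ge1/\kappa$ if $t>1/\lambda$ and $\xi$ is in the spectrum of $\psi f$. The decay of $\vartheta$ gives $\|\mathbf 1_{\{t>1/\lambda\}}\widetilde{\psi f}\|\le C\kappa\|\widetilde{\psi f}\|$, and the remaining estimate follows.
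\end{proof}

\subsection{A functional determined by the data}
We split $a=b+h$, where $b=\Pi*a$. The quantity we want to read off from the data is
\[
\cE(a)=\|\psi\tilde h\|\simeq\|\psi h\|_{H^{s-1}(\R^n)} .
\]
Fix a smooth $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $|\tau|\le\lambda$ put
\[
U=\zeta(\lambda t)u_\tau(x),\qquad F=-\tilde b\,\cL U-2\nabla\tilde b\cdot\nabla U .
\]
Then $|\nabla U|\le C\lambda\psi$, $|\cL U|\le C\lambda^2\psi$ and $|F|\le CN^2\psi$. Define
\[
J_\tau(a)=2\re\int\tilde aF\bar U\,d\mu-\int(2\tilde a\tilde b-\tilde b^2)|\nabla U|^2d\mu-\GG_a(F),
\]
and let $J(a)=\fint_{|\tau|\le\lambda}J_\tau(a)\,d\tau$ be its average.

\begin{lemma}\label{lem:data}
If $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_W\le e^{-C_0N}$, then $b_1-b_2=\nn$ on $B_4$, and $J(a_1)-J(a_2)=\nn$.
\end{lemma}

\begin{proof}
For $|x|\le4$, the function $C^{-1}N^{-n}\Pi(\cdot-x)$ is $N$-admissible by \eqref{eq:tails}. Proposition~\ref{prop:low} gives $\tilde b_1-\tilde b_2=\nn$ on $B_4\times(0,1]$, and by continuity also for $t=0$.

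We have $|\nabla_x^2\tilde b_i|\le CN^2$ and $|\partial_t^2\tilde b_i|\le Ct^{-2}$. By interpolation, $\nabla_x(\tilde b_1-\tilde b_2)=\nn$ on $B_3\times(0,1]$, and $\partial_t(\tilde b_1-\tilde b_2)=\nn$ on $B_3\times[1/\lambda,2/\lambda]$. Using \eqref{eq:tails} outside $B_3$, we obtain $|F_1-F_2|\le\nn\vev x^{-n-2}$. So we may replace $b_1,F_1$ by $b_2,F_2$ in $J_\tau(a_1)$, with an error $\nn$. By Lemma~\ref{lem:ext},
\[
J_\tau(a_1)-J_\tau(a_2)=\int(a_1-a_2)Q^\flat\,dx-(\cG_{a_1}-\cG_{a_2})(F_2^\flat,\overline{F_2^\flat})+\nn ,
\]
where $Q=2\re(F_2\bar U)-2\tilde b_2|\nabla U|^2$. For each $t$, the functions $Q(\cdot,t)$ and $F_2(\cdot,t)$ become $N$-admissible after division by $CN^2$. Proposition~\ref{prop:low}, integrated in $t$ and $t'$, finishes the proof.
\end{proof}

The next proposition is the main step of the article.

\begin{proposition}\label{prop:coercive}
If $\gamma$ has essential oscillation at most $\kappa^2$ on $B_7$, then
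\[
J(a)=\lambda^2\Big(\frac{n-2-2s}{n+2}+O(\kappa)\Big)\cE(a)^2+\nn .
\]
\end{proposition}

\begin{proof}
Both $J$ and $\cE^2$ are homogeneous of degree two in $a$. We may therefore assume that $|a-1|\le C\kappa^2$ on $B_7$. Put $t_0=\kappa^{1/s}$, and let $N$ be so large that $2/\lambda\le t_0/2$. On $B_6\times(0,t_0)$ we have $P_t*|a-1|\le C\kappa^2$. Since $\tilde b-1=\Pi*(\tilde a-1)$, it follows that
\begin{equation}\label{eq:flat}
|\tilde a-1|+|\tilde b-1|+N^{-1}|\nabla_x\tilde b|+t|\partial_t\tilde b|\le C\kappa^2\quad\text{on }B_5\times(0,t_0).
\end{equation}
The left side is bounded by $C$ everywhere. Fix a smooth cutoff $\omega$, supported in $B_5\times[0,t_0)$ and equal to one on $B_4\times[0,t_0/2]$. Write $\cE=\cE(a)$, $X=\tilde h\nabla U$ and $g_\tau=u_\tau h$. Lemma~\ref{lem:weight} and the bound $|\nabla\psi|\le C\kappa\lambda\psi$ give
\begin{equation}\label{eq:X}
\|X-i\tau\widetilde{g_\tau}\|\le C\kappa\lambda\cE,\qquad\|\widetilde{g_\tau}\|=(1+O(\kappa))\cE .
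\end{equation}

\emph{Step 1: completing the square.} Define
\[
\ell(\Phi)=\int\big(\tilde aF\bar\Phi-\tilde a^2\nabla U\cdot\nabla\bar\Phi\big)\,d\mu .
\]
We have $\omega U\in\cH_\Omega$ and $\|\nabla((1-\omega)U)\|=\nn$. Expanding the Hilbert norm gives
\[
[\ell]_a^2=\GG_a(F)-2\re\int\tilde aF\bar U\,d\mu+\|\tilde a\nabla U\|^2+\nn .
\]
Therefore
\begin{equation}\label{eq:J}
J_\tau(a)=\|X\|^2-[\ell]_a^2+\nn .
\end{equation}
Now $\tilde bF=-t^{2s-1}\Div(t^{1-2s}\tilde b^2\nabla U)$, and $\partial_tU=0$ near $t=0$. Hence $\int\tilde bF\bar\Phi\,d\mu=\int\tilde b^2\nabla U\cdot\nabla\bar\Phi\,d\mu$. Subtracting this identity gives $\ell=\ell_0+\ell_1+\ell_2+\ell_3$, where
\begin{align*}
\ell_0(\Phi)&=-2\int X\cdot\nabla\bar\Phi\,d\mu,&\ell_1(\Phi)&=-\int(\tilde a+\tilde b-2)X\cdot\nabla\bar\Phi\,d\mu,\\
\ell_2(\Phi)&=-\int\tilde h\,\cL U\,\bar\Phi\,d\mu,&\ell_3(\Phi)&=\int\tilde h(F+\cL U)\bar\Phi\,d\mu .
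\end{align*}

\emph{Step 2: the error terms.} By \eqref{eq:flat} and \eqref{eq:tails}, $[\ell_1]_a\le C\kappa^2\lambda\cE+\nn$. The function $\tilde h\,\cL U$ has spectrum in $\{|\xi|\ge N\}$, so $[\ell_2]_a\le CN^{-1}\lambda^2\cE=C\kappa\lambda\cE$.

The density of $\ell_3$ may contain low frequencies, and this is the reason for averaging in $\tau$. We have
\[
\tilde h(F+\cL U)=-\tilde h\big((\tilde b-1)\cL U+2\nabla\tilde b\cdot\nabla U\big)=e^{i\tau\cdot x}\sum_{|\beta|\le2}(\tau/\lambda)^\beta f_\beta ,
\]
where the $f_\beta$ are independent of $\tau$ and supported in $\{t\le2/\lambda\}$. By \eqref{eq:flat} and the relation $\kappa^2N=\kappa\lambda$, they satisfy $\|f_\beta\|\le C\kappa\lambda^2\cE+\nn$. Let $f$ be one of them and let $\|\nabla\Phi\|\le1$. In the splitting \eqref{eq:split}, apply Hardy's inequality to $\Phi_0$ and Plancherel's theorem to $\tilde\phi$. This gives
\[
\Big|\int e^{i\tau\cdot x}f\bar\Phi\,d\mu\Big|^2\le C\lambda^{-2}\|f\|^2+C\lambda^{2s-2}\iint\frac{|\hat f(\xi,t)|^2}{|\xi+\tau|^{2s}}\,t^{1-2s}d\xi dt .
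\]
Since $2s<n$, we have $\fint_{|\tau|\le\lambda}|\xi+\tau|^{-2s}d\tau\le C\lambda^{-2s}$ for all $\xi$. Altogether,
\begin{equation}\label{eq:errors}
\fint_{|\tau|\le\lambda}[\ell-\ell_0]_a^2\,d\tau\le C\kappa^2\lambda^2\cE^2+\nn .
\end{equation}

\emph{Step 3: the main term.} Let $\Psi=\Psi_X$, so that $\ell_0(\Phi)=-2\int\nabla\Psi\cdot\nabla\bar\Phi\,d\mu$. The map $X\mapsto\Psi_X$ commutes with Fourier multipliers in $x$. Hence $\Psi$ has spectrum in $\{|\xi|\ge N\}$, and $\|\Psi\|\le N^{-1}\|X\|$. Testing its equation with $(1-\omega)^2\Psi$ gives
\[
\|\nabla((1-\omega)\Psi)\|^2=\re\int X\cdot\nabla\big((1-\omega)^2\bar\Psi\big)\,d\mu+\|\Psi\nabla\omega\|^2\le\nn+\kappa^2\|X\|^2
\]
for large $N$. Here we used that the norm of $X$ on the support of $1-\omega$ is $\nn$. By this estimate and \eqref{eq:flat}, the functional $\ell_0$ differs from
\[
\Phi\mapsto-2\int\tilde a^2\nabla(\omega\Psi)\cdot\nabla\bar\Phi\,d\mu
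\]
by a functional of norm at most $C\kappa\|X\|+\nn$. Since $\omega\Psi\in\cH_\Omega$, the displayed functional has norm exactly $2\|\tilde a\nabla(\omega\Psi)\|$. Thus
\begin{equation}\label{eq:l0}
[\ell_0]_a=2\|\nabla\Psi_X\|+O(\kappa\lambda\cE)+\nn .
\end{equation}

\emph{Step 4: averaging.} We have $\hat g_\tau(\xi)=\hat g_0(\xi-\tau)$, and $|\tau|\le\kappa|\xi|$ on the spectrum of $g_0$. So \eqref{eq:X} and Lemma~\ref{lem:proj} give
\begin{align*}
\|X\|^2&=|\tau|^2\cE^2+O(\kappa\lambda^2\cE^2),\\
4\|\nabla\Psi_X\|^2&=(2+2s)\,c_*\int(\tau\cdot\xi)^2|\xi|^{2s-4}|\hat g_0|^2d\xi+O(\kappa\lambda^2\cE^2).
\end{align*}
The averages of $|\tau|^2$ and $(\tau\cdot\xi)^2$ over $\{|\tau|\le\lambda\}$ are $\frac{n}{n+2}\lambda^2$ and $\frac1{n+2}\lambda^2|\xi|^2$. The proposition now follows from \eqref{eq:L2} and \eqref{eq:X}--\eqref{eq:l0}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:local} and~\ref{thm:main}}

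\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $(n,s)\ne(3,1/2)$, we have $n-2-2s\ne0$. Fix $\kappa$ so small that the term $O(\kappa)$ in Proposition~\ref{prop:coercive} is at most half of $|n-2-2s|/(n+2)$ in modulus. Put $\delta_0=\kappa^2$ and $N=|\log\eps|/C_0$. We may assume that $N$ is large, since otherwise \eqref{eq:local} is trivial. Every quantity $\nn$ is now $O(\eps^\theta)$ for some $\theta>0$.

Lemma~\ref{lem:data} and Proposition~\ref{prop:coercive} give $\cE(a_1)\le2\cE(a_2)+\nn$. On $B_1$ we have $a_1-a_2=\psi h_1-\psi h_2+\nn$. By Lemma~\ref{lem:weight},
\begin{equation}\label{eq:almost}
\|a_1-a_2\|_{H^{s-1}(B_1)}\le C\|\psi h_2\|_{H^{s-1}(\R^n)}+\nn .
\end{equation}

Let $p$ minimize $\|a_2-p\|_{H^{s-1}(B_7)}$ among polynomials of degree at most $L$. Then $\|p\|_{H^{s-1}(B_7)}\le C$, so $|p(x)|\le C^{L+1}\vev x^L$. Take $\omega_1\in C_c^\infty(B_7)$ with $\omega_1=1$ on $B_6$, and set
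\[
v=\omega_1(a_2-p),\qquad v'=(1-\omega_1)(a_2-p).
\]
Since $\Pi*p=p$, we have $h_2=(v-\Pi*v)+(v'-\Pi*v')$. Lemma~\ref{lem:weight}, the bound $\psi\le1$ and \eqref{eq:L2} give
\[
\|\psi(v-\Pi*v)\|_{H^{s-1}}\le C\|v-\Pi*v\|_{H^{s-1}}\le C\|a_2-p\|_{H^{s-1}(B_7)} .
\]
If $v'(y)\ne0$, then $|y|\ge6$, so every $x$ satisfies $|x|\ge3$ or $|x-y|\ge1$. By \eqref{eq:tails} and $\vev y\le2\vev x\vev{x-y}$,
\[
\psi\,(|v'|+|\Pi*v'|)\le C^{L+1}N^{2n}e^{-k}\vev x^{-n-2}.
\]
The $L^2$ norm of the right side is $\nn$ if $L\le ck$ with $c$ small. Inserting these two bounds in \eqref{eq:almost} proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For balls $W\subset\Omega_e$ of bounded radius we have $\|\cdot\|_W\le C\|\cdot\|_*$. So \eqref{eq:exterior} gives $|\gamma_1-\gamma_2|\le C\eps$ almost everywhere in $\Omega_e$. The boundary $\partial\Omega$ has measure zero.

Let $x\in\Omega$ and $d=\operatorname{dist}(x,\partial\Omega)$. Choose $c_0\le1/10$ with $M(14c_0\operatorname{diam}\Omega)^\alpha\le\delta_0$. Since $\Omega$ is Lipschitz, $\Omega_e\cap B_{2d}(x)$ contains a ball of radius comparable to $d$. We use the new variable $(y-x)/(c_0d)$, which leaves $\|\cdot\|_W$ unchanged. Theorem~\ref{thm:local} then applies, with $R$ independent of $x$.

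The rescaled difference $m=a_1-a_2$ is bounded in $C^{0,\alpha}(B_1)$. Testing it with a bump of radius $r$ gives
\[
|m(0)|\le Cr^\alpha+Cr^{s-1-n/2}\|m\|_{H^{s-1}(B_1)},\qquad0<r\le1 .
\]
Optimizing in $r$ and using \eqref{eq:local} proves (a).

For (b), decrease $c_0$ so that $14Mc_0<1$ and $(1-14Mc_0)^{-n}-1\le\gamma_0/2$. The Taylor series of the rescaled $\gamma_2$ then converges in the complex ball of radius $14$, and its sum stays within $\gamma_0/2$ of $\gamma_2(0)$. So $a_2$ is holomorphic and bounded there. Its Taylor polynomial of degree $L$ approximates it on $B_7$ up to $C2^{-L}$. The infimum in \eqref{eq:local} is therefore bounded by $C$ times a positive power of $\eps$, and (b) follows in the same way as (a).
\end{proof}

\begin{remark}\label{rem:log}
After the same rescaling we have $|h_i(0)|\le CN^{-\alpha}$. Lemma~\ref{lem:data} alone thus gives $\|\gamma_1-\gamma_2\|_{L^\infty(\R^n)}\le C|\log\eps|^{-\alpha}$ under the a priori bounds of Theorem~\ref{thm:main}, also when $(n,s)=(3,1/2)$.
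\end{remark}

\section{Instability}\label{sec:inst}

\subsection{The approximation term}
We first adapt the angular oscillations of Mandache \cite{Man}. Let $n\ge2$, $0\in\Omega$ and $\varphi=\arg(x_1+ix_2)$. Let $\phi\in C_c^\infty(B_r)$ be independent of $\varphi$, vanish near $\{x_1=x_2=0\}$, and satisfy $0\le\phi\le1$.

\begin{proposition}\label{prop:rot}
If $r$ is small, then the conductivities given by $a_\pm=1\pm\eta\,\phi\cos N\varphi$ satisfy $\|\Lambda_{\gamma_+}-\Lambda_{\gamma_-}\|_*\le Ce^{-N}$ for all integers $N\ge1$ and all $0<\eta\le1/2$.
\end{proposition}

For this pair the left side of \eqref{eq:local} is at least twice the infimum on the right, as the choice $p=1$ shows. If $\phi\not\equiv0$, it is also at least $c\eta N^{s-1}$. So the infimum cannot be omitted. The choice $\eta=N^{-m}$ shows that the rate $|\log\eps|^{-(m+1-s)}$ is optimal.

\begin{proof}
A solution in $\Omega$ is also a solution in every smaller open set. By \eqref{eq:aless} we may therefore assume that $\Omega$ is a ball centered at $0$. Decompose $H^s(\R^n)$ into the angular modes $e^{il\varphi}$. Both conductivities are invariant under rotation by $2\pi/N$, so neither DN map couples two different modes with $|l|<N/2$. Rotation by $\pi/N$ exchanges the conductivities, so the diagonal blocks of the two maps agree. By symmetry of the DN maps, it remains to estimate $(\Lambda_{\gamma_\pm}-\Lambda_1)f$ when $\|f\|_{H^s}=1$ and $f$ contains only modes with $|l|\ge N/2$.

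The solution $u$ for the conductivity $1$ is holomorphic and bounded in a fixed complex ball around $0$. It vanishes at $0$ to order at least $N/2$, so $\|u\|_{C^2(B_{\sqrt r})}\le C_r(C\sqrt r)^{N/2}$. The moments of $h=a_\pm-1$ of order less than $N$ vanish, so $|(-\Delta)^sh|\le C_r(C\sqrt r)^N$ outside $B_{\sqrt r}$. Finally,
\[
(B_{\gamma_\pm}-B_1)(u,g)=\int\big((-\Delta)^s(hu)-u(-\Delta)^sh\big)a_\pm g\,dx ,
\]
and the bracket has $L^2$ norm at most $C_rN^2(C\sqrt r)^{N/2}$. We conclude by \eqref{eq:aless}.
\end{proof}

\subsection{The exceptional case}
From now on $n=3$ and $s=1/2$. The operator $G=(-\Delta)^{-1/2}$ has kernel $G(x)=c|x|^{-2}$, and its symbol $g(\xi)=|\xi|^{-1}$ is harmonic. For a small real $q\in C_c^\infty(B_1)$ let
\[
T_q=q-qGq+qGqGq-\cdots .
\]
The kernel of $T_q$ is symmetric. It acts on functions $\Phi(x,x')$ by $\vev{T_q,\Phi}=\sum_{m\ge1}(-1)^{m-1}S_m(q)\Phi$, where
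\[
S_m(q)\Phi=\int q(x_1)G(x_1-x_2)q(x_2)\cdots G(x_{m-1}-x_m)q(x_m)\,\Phi(x_1,x_m)\,dx_1\cdots dx_m .
\]

\begin{lemma}\label{lem:moments}
Let $M\ge2$. There is a finite dimensional space of real functions in $C_c^\infty(B_1)$ with the following property. For every small $\eta>0$ it contains a $q$ with $c\eta\le\|q\|_{L^\infty}\le C\eta$ such that $\vev{T_q,\Phi}=0$ for all polynomials $\Phi$ of degree at most $M$.
\end{lemma}

\begin{proof}
We use the variables $w=(x+x')/2$ and $z=x-x'$. By symmetry it suffices to consider real polynomials $\Phi(w,z)$ that are even in $z$. Let $\Phi_j$ be the part of $\Phi$ of degree $j$ in $z$. These polynomials form a direct sum $V_0\oplus V_1\oplus V_2$, where
\begin{itemize}
\item the elements of $V_0$ do not depend on $z$;
\item the elements of $V_1$ are harmonic in $z$ and vanish at $z=0$;
\item the elements of $V_2$ are divisible by $|z|^2$.
\end{itemize}
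We control these three spaces by $S_1$, $S_2$ and $S_3$ respectively.

\emph{Step 1: wave packets.} A \emph{packet} is a family of real functions
\[
y_\lambda=\sum_{\xi\in\Sigma}(\lambda|\xi|)^{-2M}(-\Delta)^M\big(\phi e^{i\lambda\xi\cdot x}\big),\qquad0\le\phi\in C_c^\infty(B_1).
\]
It has type I if $\Sigma=\{\pm\xi\}$ with $\xi\neq0$. It has type II if $\Sigma=\{\pm\xi,\pm e,\pm(\xi+e)\}$ with $\xi,e$ linearly independent. The moments of $y_\lambda$ of order at most $M$ vanish.

Let $Q$ be a homogeneous polynomial of degree $j$. After a smooth cutoff outside $B_2$, the kernel $QG$ has a classical symbol with principal part $Q(i\partial)g$. Thus, on $B_1$,
\[
(QG)*(\phi e^{i\lambda\xi\cdot x})=\lambda^{-1-j}e^{i\lambda\xi\cdot x}\big(\phi\,Q(i\partial)g(\xi)+O(\lambda^{-1})\big),
\]
uniformly for $\phi$ in bounded subsets of $C_c^\infty(B_1)$. In $S_2$ and $S_3$, expand $\Phi_j$ around the point $x_2$ in powers of $x_1-x_2$ and $x_2-x_3$. Terms of degree greater than $j$ are of lower order in $\lambda$. By the Riemann--Lebesgue lemma, as $\lambda\to\infty$,
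\begin{align*}
\lambda^{1+j}S_2(y_\lambda)\Phi_j&\to\mathsf A\Phi_j:=\int\phi^2(w)\sum_{\xi'\in\Sigma}\Phi_j(w,i\partial)g(\xi')\,dw,\\
\lambda^{2+j}S_3(y_\lambda)\Phi_j&\to\mathsf C\Phi_j:=\int\phi^3(w)\sum_{\xi',\,\xi'',\,\xi'-\xi''\in\Sigma}\Phi_j(w,i\partial_{\xi'}+i\partial_{\xi''})\,g(\xi')g(\xi'')\,dw .
\end{align*}
For a linear combination of packets with disjoint supports, the mixed terms tend to zero.

\emph{Step 2: the functionals $\mathsf A$ of type I generate $V_1^*$ as a convex cone.} Otherwise some nonzero $\Phi\in V_1$ satisfies $\Phi(w,i\partial)g(\xi)\ge0$ for all $w\in B_1$ and $|\xi|=1$. By \eqref{eq:hobson}, this expression equals $\sum_{j\ge2}c_j\Phi_j(w,\xi)$ with all $c_j\ne0$. A nonnegative sum of spherical harmonics of positive degrees is zero. So $\Phi=0$, a contradiction.

\emph{Step 3: the functionals $\mathsf C$ of type II span $V_2^*$.} Suppose that they all annihilate a nonzero $\Phi\in V_2$. Localize in $w$, and separate the degrees by dilating $\Sigma$. We obtain a nonzero homogeneous even polynomial $p$ such that
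\begin{equation}\label{eq:triad}
\Gamma(\xi,-e)+\Gamma(\xi,e+\xi)+\Gamma(e,e+\xi)=0
\end{equation}
for all independent $\xi,e$, where $\Gamma(\xi,\xi')=p(\partial_\xi+\partial_{\xi'})g(\xi)g(\xi')$. Write $p=|z|^{2m}p_0$ with $p_0$ not divisible by $|z|^2$. Since $g$ is harmonic,
\[
\Gamma=(2\partial_\xi\cdot\partial_{\xi'})^m\,p_0(\partial_\xi+\partial_{\xi'})\,g(\xi)g(\xi').
\]
This involves at most $d=m+\deg p_0$ derivatives of $g(\xi)$.

If $|\beta|\le d$, then $|\xi|^{2d+1}\partial^\beta g(\xi)$ is a polynomial. On the complex cone $\{\xi\cdot\xi=0\}$ it vanishes for $|\beta|<d$, and it equals $c_d\xi^\beta$ with $c_d\ne0$ for $|\beta|=d$. Fix $e$ with $|e|=1$. Then
\[
H(\xi)=|\xi|^{2d+1}\big(\Gamma(\xi,-e)+\Gamma(\xi,e+\xi)\big)
\]
extends holomorphically to a neighborhood of $0$. On the cone we have $g(e'+t\xi)=(e'\cdot e'+2t\,\xi\cdot e')^{-1/2}$, and therefore
\[
H(\xi)=c\,p_0(\xi)(\xi\cdot e)^m\big((-1)^m+(1+2\xi\cdot e)^{-m-1/2}\big),\qquad c\ne0 .
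\]
The polynomial $\xi\cdot\xi$ is irreducible, so the cone contains a point $\xi_0\neq0$ with $p_0(\xi_0)\ne0$. Choose $e$ with $e\cdot\xi_0\ne0$. Then $H(t\xi_0)\ne0$ for small $t\ne0$. But \eqref{eq:triad} gives the holomorphic identity $H^2=(\xi\cdot\xi)^{2d+1}\Gamma(e,e+\xi)^2$, so $H$ vanishes on the cone. This is a contradiction.

\emph{Step 4: a fixed point argument.} Choose finitely many packets $y^i$ of type I whose functionals $\mathsf A^i$ generate the cone $V_1^*$. Choose packets $\check y^l$ of type II whose functionals $\check{\mathsf C}^l$ form a basis of $V_2^*$. Steps 2 and 3 allow us to take the amplitudes concentrated near single points. Both spanning properties survive small displacements of these points, so we may take all the supports disjoint.

For $y=\sum\rho_iy^i_\lambda+\sum\sigma_l\check y^l_\lambda$, the limits of Step 1 on $V_1$ and $V_2$ are
\[
v_1=\sum\rho_i^2\mathsf A^i+\sum\sigma_l^2\check{\mathsf A}^l,\qquad v_2=\sum\sigma_l^3\check{\mathsf C}^l .
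\]
Let $v=(v_0,v_1,v_2)$ range over the closed Euclidean unit ball of $V_0^*\times V_1^*\times V_2^*$. The second equation determines $\sigma$ as a continuous function of $v$. The $\mathsf A^i$ span $V_1^*$ and satisfy a linear relation with strictly positive coefficients. So the first equation has a continuous solution with all $\rho_i\ge1$.

Fix $\lambda$ so large that the packets are nonzero and the pair $(S_2(y)|_{V_1},S_3(y)|_{V_2})$, rescaled as in Step 1, is within $1/4$ of $(v_1,v_2)$ for all $v$. Next choose $y'\in C_c^\infty(B_1)$ in a fixed finite dimensional space, continuously in $v$, such that
\[
S_1(y')|_{V_0}=v_0+S_2(y)|_{V_0}.
\]
This only prescribes finitely many moments of $y'$. Put $q=\eta y+\eta^2y'$.

The functional $S_1(q)$ vanishes on $V_1\oplus V_2$. For $\Phi\in V_2$ the product $G(z)\Phi(w,z)$ is a polynomial. The vanishing moments of $y$ then give $S_2(q)=\eta^4S_2(y')$ on $V_2$. Hence, uniformly in $v$ as $\eta\to0$,
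\[
\big(\eta^{-2}T_q|_{V_0},\,-\eta^{-2}T_q|_{V_1},\,\eta^{-3}T_q|_{V_2}\big)\to\big(v_0,\,S_2(y)|_{V_1},\,S_3(y)|_{V_2}\big).
\]
For small $\eta$, the rescaled left side is thus a continuous function of $v$ within $1/2$ of the identity. By Brouwer's theorem it has a zero. The bounds on $\|q\|_{L^\infty}$ hold because the parameters are bounded, $\rho_i\ge1$, and the supports are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
We may assume that $0\in\Omega$. Fix $\omega\in C_c^\infty(\Omega)$ with $\omega=1$ on a ball $B_{2r_0}$. Given $j$, choose $M>j(j+4)$. The constants below may depend on $j$. Let $r$ be small, put $\eta=r^{j+1}$, and take $q$ from Lemma~\ref{lem:moments}.

Since $T_q=q(1-GT_q)$, the function $a_0=1-GT_q1$ solves $(-\Delta)^{1/2}a_0+qa_0=0$. It is smooth, and $a_0-1=-Gq+O(\eta^2)$ in $C^j(\R^3)$. The map $q\mapsto Gq|_{B_1}$ is injective, because $G$ is positive definite. As $q$ lies in a fixed finite dimensional space, the function $a=a_0(\cdot/r)$ satisfies
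\begin{equation}\label{eq:size}
\|a-1\|_{C^j(\R^3)}\le Cr,\qquad\|a-1\|_{L^1(B_r)}\ge cr^{j+4}.
\end{equation}
Let $q_r=r^{-1}q(\cdot/r)$ and $T=T_{q_r}$, so that $a=1-GT1$. If $u$ is smooth near $0$, then
\[
GTu(x)=r^2\vev{T_q,\,G(x-r\,\cdot)\otimes u(r\,\cdot)}.
\]
Taylor's formula and Lemma~\ref{lem:moments} give
\begin{equation}\label{eq:far}
|GTu(x)|+|\nabla GTu(x)|\le Cr^M\|u\|_{C^{M+1}(B_{r_0})}\vev x^{-2},\qquad|x|\ge r_0 .
\end{equation}
Define $\gamma_j^{1/2}=1+\omega(a-1)$. By \eqref{eq:far} with $u=1$, we have $\|\Lambda_{\gamma_j}-\Lambda_{a^2}\|_*\le Cr^M$.

It remains to compare $\Lambda_{a^2}$ with $\Lambda_1$. Let $\|f\|_{H^{1/2}}=\|f'\|_{H^{1/2}}=1$, and let $u_0$ be the solution for the conductivity $1$ with exterior value $f$. Interior regularity gives $\|u_0\|_{C^{M+1}(B_{r_0})}\le C$. The function $u=(u_0-GTu_0)/a$ belongs to $H^{1/2}(\R^3)$. The Liouville identity for smooth conductivities (see \cite{CRTZ}) gives
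\[
B_{a^2}(u,f')=\vev{((-\Delta)^{1/2}+q_r)(au),af'}=\vev{(-\Delta)^{1/2}u_0,af'} .
\]
So $u$ is a solution in $\Omega$ for the conductivity $a^2$. By \eqref{eq:far},
\[
\vev{\Lambda_{a^2}u-\Lambda_1f,f'}=\vev{(-\Delta)^{1/2}u_0,(1-\omega)(a-1)f'}=O(r^M).
\]
Modulo $\widetilde H^{1/2}(\Omega)$ we have $u-f=(1-\omega)(u-u_0)$. This is $O(r^M)$ in $H^{1/2}(\R^3)$, again by \eqref{eq:far}. Hence $\|\Lambda_{\gamma_j}-\Lambda_1\|_*\le Cr^M$. By \eqref{eq:size} and the choice of $M$, a sufficiently small $r$ gives both the asserted inequality and $\|\gamma_j-1\|_{C^j}\le1/j$.
\end{proof}

\appendix

\section{Proofs of auxiliary results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
For $\phi\in C_c^\infty(\Omega)$ put $\Phi_\phi=\widetilde{a\phi}/\tilde a$. This is an average of $\phi$ with a weight comparable to $P_t(x-\cdot)$. Since $|\nabla P_t|\le CP_t/t$, we get
\begin{equation}\label{eq:dom}
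|\Phi_\phi-\tilde\phi|/t+|\nabla\Phi_\phi|\le C\varrho_\phi/t ,
\end{equation}
with $C$ depending only on $n,s,\gamma_0$. By \eqref{eq:rho}, $\Phi_\phi\in\cH_\Omega$, and its trace is $\phi$.

We have $\tilde a^2\nabla\Phi_\phi=\tilde a\nabla\widetilde{a\phi}-\widetilde{a\phi}\,\nabla\tilde a$, so $\Div(t^{1-2s}\tilde a^2\nabla\Phi_\phi)=0$. Thus $\Phi_\phi$ is orthogonal to $\cH_0$ with respect to the norm $\|\tilde a\nabla\cdot\|$. If $a\in C_b^\infty$, then
\[
-c_st^{1-2s}\tilde a^2\partial_t\Phi_\phi\to a(-\Delta)^s(a\phi)-a\phi(-\Delta)^sa\qquad\text{as }t\to0 .
\]
The limit is the operator associated with $B_\gamma$, applied to $\phi$. Integrating by parts against a compactly supported extension of $\bar\phi$ gives
\[
\|\tilde a\nabla\Phi_\phi\|^2=B_\gamma(\phi,\bar\phi).
\]
For measurable $a$ this identity follows by mollification, \eqref{eq:dom} and dominated convergence.

The space $\cH_\Omega$ is therefore the orthogonal sum of $\cH_0$ and the closure of $\{\Phi_\phi\}$. Since $\int\tilde aF\bar\Phi_\phi\,d\mu=\int aF^\flat\bar\phi\,dx$, the second summand contributes $\cG_a(F^\flat,\overline{F^\flat})$ to $\GG_a(F)$. On the first summand, multiplication by $\tilde a$ is a bijection of $C_c^\infty(\R^{n+1}_+)$, and $\|\tilde a\nabla\Phi\|=\|\nabla(\tilde a\Phi)\|$ because $\cL\tilde a=0$. So the contribution of $\cH_0$ does not depend on $a$.
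\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $\mathcal M=-\partial_t^2-\frac{1-2s}t\partial_t+1$. Differentiating the equation for $\vartheta(rt)$ at $r=1$ gives $\mathcal M(t\vartheta')=-2\vartheta$. Hence $\varphi=s\vartheta-\frac12t\vartheta'$ solves $\mathcal M\varphi=\vartheta$.

We have $\vartheta=f_1(t^2)+t^{2s}f_2(t^2)$ with $f_1,f_2$ entire. The term of order $t^{2s}$ cancels in $\varphi$, so $t^{1-2s}\varphi'\to0$ as $t\to0$. This is the natural boundary condition for $\Psi_X$. Consequently
\[
\hat\Psi_X(\xi,t)=-i(\tau\cdot\xi)|\xi|^{-2}\hat v(\xi)\varphi(t|\xi|).
\]
An integration by parts gives
\[
\int_0^\infty\varphi\vartheta\,t^{1-2s}dt=\Big(s+\frac{1-s}2\Big)\int_0^\infty\vartheta^2t^{1-2s}dt .
\]
The lemma now follows from $\|\nabla\Psi_X\|^2=\int X\cdot\nabla\bar\Psi_X\,d\mu$ and Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
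We have to approximate
\[
F^*(z)=|z|^{-n-2s}(P_t*f)(x_0+z/|z|^2)
\]
uniformly for $0<|z|\le R$. Since $P_t*\vev\cdot^{-n-2}\le C\vev\cdot^{-n-2s}$ for $t\le1$, the function $F^*$ is bounded there. For the same reason, $F^*=F_0^*+O(e^{-c_1N})$, where
\[
F_0^*(z)=ct^{2s}\int_{B_6}f(x)\big(1-2z\cdot(x-x_0)+(|x-x_0|^2+t^2)\,z\cdot z\big)^{-n/2-s}dx .
\]
For a small fixed $r$, the function $F_0^*$ is holomorphic and bounded in a complex neighborhood of $\overline B_{3r}$. Also $P_t*f$ is entire and bounded by $e^{5N|\operatorname{Im}y|}$. So $F^*$ is holomorphic and bounded by $e^{CN}$ in a fixed complex neighborhood of $\{r\le|z|\le R+1\}$.

Let $L>n$ be an integer. By \cite[Theorem~1.4.2]{Hor} there are cutoffs $0\le\omega_0,\omega_1\le1$, supported in these two real sets, such that $\omega_0+\omega_1=1$ on $B_R$ and $|\partial^\beta\omega_i|\le(CL)^{|\beta|}$ for $|\beta|\le L$. The function $v=\omega_0F_0^*+\omega_1F^*$ is within $Ce^{-c_1N}$ of $F^*$ on $B_R$. Cauchy's estimates give $|\partial^\beta v|\le e^{CN}(CL)^{|\beta|}$ for $|\beta|\le L$. Hence
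\[
|\hat v(\xi)|\le e^{CN}\min(1,CL/|\xi|)^L .
\]
In the Fourier inversion formula for $v$, discard the region $|\xi|>C_1L$, and replace $e^{iz\cdot\xi}$ by its Taylor polynomial of degree $C_2L$. Choose $C_1$ large and then $C_2$ large. The resulting polynomial is within $e^{CN-L}$ of $v$ on $B_R$. It remains to take $L$ comparable to a large multiple of $N$.
\end{proof}

\end{document}
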